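\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\title[Dispersive estimates with threshold eigenvalues]{A short proof of the
dispersive estimates for higher dimensional Schr\"odinger operators with
threshold eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

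\begin{abstract}
We give a short proof of the low energy $L^1(\R^n)\to L^\infty(\R^n)$
estimates of Goldberg and Green for $H=-\Delta+V$ when zero is an eigenvalue
and $n\geq5$. We project the resolvent identity away from the eigenspace, which
makes it solvable at zero energy. Wiener's lemma then reduces the theorem to
the free evolution of the eigenfunctions, an explicit Gaussian integral. The
proof uses no resolvent expansion, Born series or stationary phase, and it is
the same in odd and even dimensions. All of the unweighted bounds in the
theorem are obtained for $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n$. This
includes the $|t|^{-n/2}$ bound under two orthogonality conditions, which was
originally proved for $\beta>n+8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0=-\Delta$ on $\R^n$. For $\tau\neq0$ with $\Re\tau\geq0$ one has
\begin{equation}\label{Gauss}
 e^{-\tau H_0}f(x)=(4\pi\tau)^{-\frac n2}\int_{\R^n}e^{-|x-y|^2/4\tau}f(y)\,dy .
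\end{equation}
In particular, the free Schr\"odinger group decays like $|t|^{-n/2}$ as a map
from $L^1$ to $L^\infty$. We are concerned with how much of this decay survives
for $e^{itH}P_{ac}(H)$, where $H=H_0+V$ and $V$ is real, bounded and decaying.

Journ\'e, Soffer and Sogge \cite{JSS} obtained the free rate for $n\geq3$ when
zero is a regular point of the spectrum. For $n\geq4$ the high energies require
some smoothness of $V$, by a counterexample of Goldberg and Visan \cite{GV}.
The low energies do not, see Moulin and Vodev \cite{MV}, but they are sensitive
to obstructions at zero. This was first understood in weighted $L^2$ spaces
\cite{JenKat,Jen}. For $n\geq5$ the only possible obstruction is an eigenvalue,
and Jensen \cite{Jen} showed that it can slow the decay to $|t|^{2-n/2}$. The
corresponding $L^1\to L^\infty$ theory is due to Goldberg and Green, who
treated odd $n$ in \cite{GGodd} and even $n$ in \cite{GGeven}. Kernel bounds
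for higher order operators with a zero eigenvalue were later proved, again by
resolvent expansions, in \cite{CHHZ}. Our purpose is to give a simpler proof of
the main theorem of \cite{GGodd}.

We keep the notation of that paper. Thus $\la x\ra=1+|x|$ and
$\|f\|_{L^{p,\sigma}}=\|\la x\ra^\sigma f\|_p$. The smooth real cut-off $\chi$
equals $1$ below $\lambda_1/2$ and $0$ above $\lambda_1$, where $\lambda_1>0$
is sufficiently small, and we abbreviate
$$
 \cU(t)=e^{itH}\chi(H)P_{ac}(H).
$$
Let $P_e$ be the orthogonal projection onto $\cN={\rm Null}\,H\subset L^2$,
and put
$$
 \cN_k=\Big\{\psi\in\cN:\ \int_{\R^n}x^\gamma V\psi\,dx=0
 \text{ for all }|\gamma|<k\Big\},\qquad k=0,1,2.
$$
Then $\cN_0=\cN$. The condition $\cN=\cN_1$ is also written $P_eV1=0$, and
$\cN=\cN_2$ means that $P_eVx=0$ as well. By $P_eV1VP_e$ we mean the operator
with kernel $(P_eV)(x)(P_eV)(y)$.

\begin{theorem}\label{thm:reg}
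Let $n\geq5$ and $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n$. If $\cN=\{0\}$,
then $\|\cU(t)\|_{L^1\to L^\infty}\les\la t\ra^{-\frac n2}$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n$, and let
$\cN\neq\{0\}$.
\begin{enumerate}
\item If $\cN\neq\cN_1$, there is a rank one operator $F_t$, a scalar multiple
of $P_eV1VP_e$, such that for $|t|>1$
$$
 \|F_t\|_{L^1\to L^\infty}\les|t|^{2-\frac n2},\qquad
 \|\cU(t)-F_t\|_{L^1\to L^\infty}\les|t|^{1-\frac n2}.
$$
\item If $\cN=\cN_1$, there is a finite rank operator $G_t$ such that for
$|t|>1$
$$
 \|G_t\|_{L^1\to L^\infty}\les|t|^{1-\frac n2},\qquad
 \|\cU(t)-G_t\|_{L^1\to L^\infty}\les|t|^{\frac12-\frac n2}.
$$
If moreover $\beta>n+2$, then
$\|\cU(t)-G_t\|_{L^{1,1}\to L^{\infty,-1}}\les|t|^{-\frac n2}$.
\item If $\cN=\cN_2$, then
$\|\cU(t)\|_{L^1\to L^\infty}\les\la t\ra^{-\frac n2}$ for all $t$.
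\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains every assertion of Theorem~1.2 in
\cite{GGodd} and in \cite{GGeven}. There, the error bound in (1) requires
$\beta>n+4$, and is $o(|t|^{2-n/2})$ for $\beta>n$. The error in (2) is shown,
for $\beta>n+4$, to be $O(|t|^{1-n/2})$ without weights and $o(|t|^{1-n/2})$
with small weights. The last bound in (2) and the bound (3) require
$\beta>n+8$. Theorem~\ref{thm:reg} is a by-product, and is known under weaker
decay \cite{MV}.

A supplementary argument, not needed for the theorems, recovers the expansion
in \cite[Corollary~1.3]{GGodd}. We state it for positive times; negative times
follow by complex conjugation.

\begin{corollary}\label{cor}
Let $n\geq5$ be odd, $\beta>n+4$, and $\cN=\cN_k$ with $k\in\{0,1,2\}$. For
$t>1$,
$$
 \cU(t)=C_nt^{2-\frac n2}P_eV1VP_e+t^{1-\frac n2}A_{-1}+t^{-\frac n2}A_0(t).
$$
Here $A_{-1}:L^1\to L^\infty$ is bounded, has finite rank, and vanishes if
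$k=2$, while $A_0(t):L^{1,2-k}\to L^{\infty,k-2}$ is bounded uniformly in $t$.
\end{corollary}

Dispersive bounds can often be transferred from $H_0$ by the wave operators,
whose $L^p$ theory in the presence of a zero eigenvalue is developed in
\cite{GGwave,EGL,CMY}, among other works. However, Cheng, Miao and Yao
\cite{CMY} show, for $\beta>n+4$, that the low energy wave operators are bounded
on $L^\infty$ exactly when $\cN=\cN_2$ and the harmonic second moments of every
$V\psi$, $\psi\in\cN$, vanish as well. So that transfer does not cover even
part (3).

Like \cite{GGodd}, we start from Stone's formula and the resolvents
$R_0(z)=(H_0-z)^{-1}$ and $R_V(z)=(H-z)^{-1}$. The proof in \cite{GGodd}
expands the Hankel kernel of $R_0$ to order $n+2$ in $\sqrt z$, carries the
expansion through the inversion scheme of Jensen and Nenciu \cite{JN}, and
estimates the oscillatory integrals produced by a Born series and its tail. We
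replace these steps by three observations. Let $Q=I-P_e$.
\begin{itemize}
\item Although $I+R_0(0)V$ is singular, $I+QR_0(0)V$ is invertible on
$L^\infty$. An exact formula gives $R_V(z)Q$ in terms of $(I+QR_0(z)V)^{-1}$.
\item If $\psi\in\cN_k$, the equation $H_0\psi=-V\psi$ and \eqref{Gauss} show
that the free evolution of $\psi$ is $O(|t|^{1-\frac n2-\frac k2})$ in
$L^\infty$.
\item Functions of the energy whose Fourier transform is $O(\la t\ra^{-\alpha})$,
$\alpha>1$, can be multiplied and locally inverted. Hence the free decay rates
pass through the formula.
\end{itemize}

Several of the ingredients are borrowed. The third observation is the classical
weighted form of Wiener's lemma. Wiener's lemma was applied to dispersive
estimates by Goldberg and Schlag \cite{GS}, and in operator-valued form by
Beceanu \cite{Bec1} and Beceanu and Goldberg \cite{BecGol}. The closest
precedents with threshold obstructions are the three dimensional papers of
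Goldberg \cite{goldE} and Beceanu \cite{Bec2}, where the Fourier transform is
taken in $\sqrt z$. We take it in $z$, so that products become convolutions in
physical time, in the spirit of \cite{JSS,MV,Bec1}. Our formula for $R_VQ$ is a
variant of the Feshbach (Schur complement) reduction that also underlies
\cite{JN}. The use of the moment conditions to subtract a Taylor polynomial is
taken from \cite{GGodd}.

Section~\ref{sec:resolv} derives the formula for the resolvent, and
Section~\ref{sec:disp} deduces the results above. They rely on two spectral
lemmas, proved in Section~\ref{sec:spec}, and on the integral estimates of
Section~\ref{sec:ests}.

\section{The Resolvent Around Zero}\label{sec:resolv}

Throughout, $n\geq5$, $\beta>n$ and $\tau=1+it$. Since $V$ is bounded, the
Trotter product formula gives
\begin{equation}\label{heat}
 |e^{-sH}f|\leq e^{s\|V\|_\infty}e^{-sH_0}|f|,\qquad s>0.
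\end{equation}
So $e^{-H}$ is bounded from $L^2$ to $L^\infty$, and from $L^{1,\sigma}$ to
$L^{1,\sigma}\cap L^\infty$ for $\sigma\geq0$. By Lemma~\ref{lem:efn} below,
$\cN$ is a finite dimensional subspace of $L^2\cap L^\infty$. In particular
$P_e:L^1\to\cN$ is bounded, and the choice of norm on $\cN$ is immaterial.

The orthogonality conditions are exploited through the following lemma.

\begin{lemma}\label{lem:free}
Let $\psi,\phi\in\cN$.
\begin{enumerate}
\item[(a)] If $\psi\in\cN_k$, $k=0,1,2$, then
$\|e^{-\tau H_0}\psi\|_\infty\les|\tau|^{1-\frac n2-\frac k2}$.
\item[(b)] If $\psi\in\cN_1$, then
$\|e^{-\tau H_0}\psi\|_{L^{\infty,-1}}\les|\tau|^{-\frac n2}$.
\item[(c)] The inner product $\la e^{-\tau H_0}\psi,\phi\ra$ is
$O(|\tau|^{1-\frac n2})$ if at least one of $\psi,\phi$ is in $\cN_1$, and is
$O(|\tau|^{-\frac n2})$ if both are in $\cN_2$.
\end{enumerate}
\end{lemma}

We keep track of time decay with the following classes. Note that $\lambda$
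denotes the energy itself, not its square root.

\begin{defin}
Let $\alpha>1$. Let $F(\lambda)$ be defined for real $\lambda$ near $0$, with
values in the bounded operators between two Banach spaces. We write
$F\in\cA_\alpha$ if, on some neighborhood of $0$, $F$ is a Bochner integral
$$
 F(\lambda)=\widehat f(\lambda):=\int_\R e^{it\lambda}f(t)\,dt
 \qquad\text{with}\qquad\|f(t)\|\les\la t\ra^{-\alpha}.
$$
\end{defin}

\begin{lemma}[Wiener]\label{lem:Wiener}
Let $\alpha>1$.
\begin{enumerate}
\item[(a)] $\cA_\alpha$ contains all smooth functions and is closed under sums
and products.
\item[(b)] If $F\in\cA_\alpha$ and $F(0)$ is invertible, then
$F^{-1}\in\cA_\alpha$.
\item[(c)] If $F\in\cA_\alpha$ and $h\in C_c^\infty$ is supported sufficiently
close to $0$, then
$\|\int e^{it\lambda}h(\lambda)F(\lambda)\,d\lambda\|\les\la t\ra^{-\alpha}$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:ests}. For $\Im z>0$ define
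$$
 T(z)=I+QR_0(z)V,\qquad M(z)=P_eR_0(z)|_{\cN},\qquad B(z)=I+zM(z).
$$
The last two are matrices acting on $\cN$.

\begin{lemma}\label{lem:id}
If $\Im z>0$ and $B(z)$ is invertible, then on $L^2$
\begin{equation}\label{id}
 T\big(R_VQ-MB^{-1}P_e\big)=QR_0-R_0B^{-1}P_e .
\end{equation}
\end{lemma}

\begin{proof}
Since $R_VP_e=P_eR_V=-z^{-1}P_e$ and $zMB^{-1}=I-B^{-1}$, the operator in
parentheses is $R_V+z^{-1}B^{-1}P_e$. The resolvent identity $R_0VR_V=R_0-R_V$
gives
$$
 TR_V=QR_0-z^{-1}P_e.
$$
For $\psi\in\cN$ we have
\begin{equation}\label{R0Vpsi}
 R_0V\psi=-R_0H_0\psi=-\psi-zR_0\psi .
\end{equation}
Hence $T\psi=\psi-zQR_0\psi=B\psi-zR_0\psi$, and so
$$
 T(z^{-1}B^{-1}P_e)=z^{-1}P_e-R_0B^{-1}P_e.
$$
Adding this to the formula for $TR_V$ proves \eqref{id}.
\end{proof}

Call a pair $(\sigma,\alpha)$ \emph{admissible} if $\sigma\geq0$,
$\beta>n+2\sigma$, $\frac32\leq\alpha\leq\frac n2$, and
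$$
 \|e^{-\tau H_0}\psi\|_{L^{\infty,-\sigma}}\les|\tau|^{-\alpha}
 \qquad\text{for every }\psi\in\cN.
$$
For such a pair we set $X=L^{\infty,-\sigma}$ and $Y=L^{1,\sigma}\cap L^\infty$.
Then $Y\subset L^2\cap L^\infty\subset X$, and $V:X\to Y$ is bounded.

\begin{prop}\label{prop:RV}
Let $(\sigma,\alpha)$ be admissible. On a small half-disc
$D=\{|z|<\delta,\ \Im z>0\}$, the operators $B$ on $\cN$ and $T$ on $X$ are
invertible, and as maps from $Y$ to $X$
\begin{equation}\label{RV}
 R_VQ=MB^{-1}P_e+W,\qquad W=T^{-1}\big(QR_0-R_0B^{-1}P_e\big).
\end{equation}
The functions $B^{-1}$ and $W$ extend continuously to $\overline D$, with
boundary values in $\cA_\alpha$. The matrix $MB^{-1}=z^{-1}(I-B^{-1})$ is
$O(|z|^{-1/2})$.
\end{prop}

\begin{proof}
By the spectral theorem, for $\Im z>0$,
\begin{equation}\label{Laplace}
 R_0(z)=\int_0^1e^{sz}e^{-sH_0}\,ds+ie^z\int_0^\infty e^{itz}e^{-\tau H_0}\,dt .
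\end{equation}
The first term is an entire function with values in the bounded operators on
$L^2\cap L^\infty$. In the second term, the maps
$$
 e^{-\tau H_0}:Y\to X,\qquad e^{-\tau H_0}:\cN\to X,\qquad
 P_ee^{-\tau H_0}:Y\to\cN
$$
are norm continuous in $t$ and $O(\la t\ra^{-\alpha})$. The first bound comes
from \eqref{Gauss} and the second is admissibility. The third follows from the
second, since $\int\psi\,e^{-\tau H_0}f=\int f\,e^{-\tau H_0}\psi$. Therefore
\begin{equation}\label{three}
 R_0:Y\to X,\qquad R_0:\cN\to X,\qquad P_eR_0:Y\to\cN
\end{equation}
extend continuously to $\Im z\geq0$, with boundary values in $\cA_\alpha$. For
small $z$ they differ from their values at $0$ by $O(|z|^{1/2})$, because
$\int_0^\infty\min(1,t|z|)\,t^{-3/2}\,dt\les|z|^{1/2}$. These properties pass
to $QR_0=R_0-P_eR_0$ and to $T:X\to X$. They also pass to $B$, which equals
$-P_eR_0V|_{\cN}$ by \eqref{R0Vpsi}.

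We next find the values at $0$. As $\epsilon\downarrow0$ we have
$i\epsilon R_0(i\epsilon)\to0$ strongly on $L^2$, so $B(0)=I$. Let
$G_0=(-\Delta)^{-1}$. If $u\in X$, then $G_0Vu\in L^2$ by Lemma~\ref{lem:efn},
so
$$
 R_0(i\epsilon)Vu=(I+i\epsilon R_0(i\epsilon))G_0Vu\to G_0Vu\quad\text{in }L^2.
$$
Thus $T(0)=I+QG_0V$, which is invertible on $X$ by Lemma~\ref{lem:inv}. It
follows that $B^{-1}$ and $T^{-1}$ exist and are continuous on $\overline D$
for small $\delta$, and that $I-B^{-1}=O(|z|^{1/2})$. By
Lemma~\ref{lem:Wiener}, the boundary values of $B^{-1}$, $T^{-1}$ and $W$ are
in $\cA_\alpha$.

Finally, $R_V(z)=\int_0^1e^{sz}e^{-sH}\,ds+e^ze^{-H}R_V(z)$ preserves
$L^2\cap L^\infty$, by \eqref{heat}. So the operator in parentheses in
\eqref{id} maps $Y$ into $X$, and applying $T^{-1}$ gives \eqref{RV}.
\end{proof}

\section{Dispersive estimates}\label{sec:disp}

For an operator $A$ put $\overline Af=\overline{A\bar f}$ and
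$\Im A=(A-\overline A)/2i$. Let $h(\lambda)=e^\lambda\chi(|\lambda|)$ and
$$
 \cI_t[F]=\frac1\pi\int_\R e^{it\lambda}h(\lambda)\Im F(\lambda)\,d\lambda .
$$
The class $\cA_\alpha$ is invariant under $F\mapsto\overline F$, so for small
$\lambda_1$ Lemma~\ref{lem:Wiener}(c) gives
\begin{equation}\label{It}
 \|\cI_t[F]\|\les\la t\ra^{-\alpha}\qquad\text{if }F\in\cA_\alpha.
\end{equation}
Only finitely many admissible pairs and functions $F$ will occur, none
depending on $\chi$, and we take $\lambda_1<\delta$ small enough for all of
them. Define
$$
 L_t=\cI_t[MB^{-1}],\qquad \cE(t)=\cU(t)-L_tP_e.
$$
Here $L_t$ is a matrix on $\cN$, given by an absolutely convergent integral.
Neither operator depends on the choice of an admissible pair.

\begin{lemma}\label{lem:Stone}
If $(\sigma,\alpha)$ is admissible, then $\cE(t)=\cI_t[W]e^{-H}$ and
$$
 \|\cE(t)\|_{L^{1,\sigma}\to L^{\infty,-\sigma}}\les\la t\ra^{-\alpha}.
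$$
\end{lemma}

\begin{proof}
Since $V$ is real, $R_V(\bar z)Q=\overline{R_V(z)Q}$. By
Proposition~\ref{prop:RV}, $R_V(\lambda+i\epsilon)Q:Y\to X$ converges as
$\epsilon\downarrow0$ for $0<|\lambda|<\delta$, and its norm is
$O(|\lambda|^{-1/2})$. So dominated convergence applies in Stone's formula. It
shows that for $f\in Y$ the spectral measure of $Qf$ is absolutely continuous
on $(-\delta,\delta)$, and that
$$
 e^{itH}h(H)Qf=L_tP_ef+\cI_t[W]f .
$$
As $Y$ is dense in $L^2$, we get $h(H)Q=h(H)P_{ac}(H)$. The essential spectrum
of $H$ is $[0,\infty)$, so $h(H)P_{ac}(H)e^{-H}=\chi(H)P_{ac}(H)$. Now compose
on the right with $e^{-H}:L^{1,\sigma}\to Y$, and use $P_ee^{-H}=P_e$ and
\eqref{It}.
\end{proof}

If $\cN=\{0\}$, then $(0,\frac n2)$ is admissible and $L_t=0$. This proves
Theorem~\ref{thm:reg}. The next three subsections prove the three parts of
Theorem~\ref{thm:main}.

\subsection{No cancellation}\label{sec:0}
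The pair $(0,\frac n2-1)$ is always admissible, by Lemma~\ref{lem:free}(a). So
$\|\cE(t)\|_{L^1\to L^\infty}\les\la t\ra^{1-n/2}$ and $B^{-1}\in\cA_{n/2-1}$.
Since $\lambda MB^{-1}=I-B^{-1}$,
\begin{equation}\label{Lprime}
 \partial_tL_t=i\,\cI_t[I-B^{-1}]=O(\la t\ra^{1-\frac n2}).
\end{equation}
Also $L_t\to0$ as $t\to\pm\infty$, by the Riemann--Lebesgue lemma. Hence
$\|L_t\|\les\la t\ra^{2-n/2}$.

Suppose $\cN\neq\cN_1$. Let $P_1$ be the orthogonal projection onto $\cN_1$.
Then $P_0=P_e-P_1$ projects onto the span of the real function $P_eV$, so it
has rank one and is a multiple of $P_eV1VP_e$. By \eqref{Laplace} and
Lemma~\ref{lem:free}(c), $P_1M$ and $MP_1$ belong to $\cA_{n/2-1}$. Since $M$
and $B$ commute,
$$
 MB^{-1}-P_0MB^{-1}P_0=(P_1M)B^{-1}+P_0B^{-1}(MP_1)\in\cA_{\frac n2-1}.
$$
By \eqref{It}, $L_t-P_0L_tP_0=O(\la t\ra^{1-n/2})$. Part (1) follows with
$F_t=P_0L_tP_0$. (At any time when this vanishes, take $F_t=|t|^{-n/2}P_0$, so
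that the rank is exactly one.)

\subsection{The case of $P_eV1=0$}\label{sec:1}
Now $M\in\cA_{n/2-1}$, by \eqref{Laplace} and Lemma~\ref{lem:free}(c). So
$MB^{-1}\in\cA_{n/2-1}$, and $G_t=L_tP_e$ is $O(\la t\ra^{1-n/2})$ by
\eqref{It}. By Lemma~\ref{lem:free}(a) the pair $(0,\frac{n-1}2)$ is
admissible. By Lemma~\ref{lem:free}(b), so is $(1,\frac n2)$ when $\beta>n+2$.
Lemma~\ref{lem:Stone} gives both error bounds in part (2).

\subsection{The case of $P_eV1=0$ and $P_eVx=0$}
The pair $(0,\frac n2)$ is admissible by Lemma~\ref{lem:free}(a), so
$B^{-1}\in\cA_{n/2}$. By Lemma~\ref{lem:free}(c), $M\in\cA_{n/2}$ as well. Thus
both $\cE(t)$ and $L_tP_e$ are $O(\la t\ra^{-n/2})$ from $L^1$ to $L^\infty$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{The expansion in odd dimensions}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $k=2$ is part (3) of the theorem. Otherwise we use the admissible pair
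$(2,\frac n2-1)$. Let $\rho(z)=(-z)^{n/2-2}$, with the principal branch for
$\Im z>0$, extended continuously to $\R$. Let $\cB_\alpha$ consist of the
functions $F_0+\rho F_1$ with $F_0,F_1\in\cA_\alpha$ and $F_1(0)$ of finite
rank. Since $\rho^2$ is a polynomial, $\cB_\alpha$ is closed under products. It
is also closed under inversion when $F_0(0)$ is invertible, because
$$
 (F_0+\rho F_1)^{-1}=(I-\rho S)(I-\rho^2S^2)^{-1}F_0^{-1},\qquad S=F_0^{-1}F_1.
$$

Expand $\Phi$ at $0$ in formula \eqref{K} below. For real $\psi,\phi\in\cN$
this gives
\begin{align*}
 e^{-\tau H_0}\psi(x)&=c\,\tau^{1-\frac n2}\textstyle\int V\psi
   +O(|\tau|^{-\frac n2}\la x\ra^2),\\
 \la e^{-\tau H_0}\psi,V\phi\ra&=c\,\tau^{1-\frac n2}\textstyle\int V\psi\int V\phi
   +b_{\psi,\phi}\,\tau^{-\frac n2}+O(|\tau|^{-1-\frac n2}),
\end{align*}
where $c$ depends only on $n$. In \eqref{Laplace}, a power $\tau^{-p}$ with
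$p>1$ not an integer contributes the exponential integral
$\int_1^{1+i\infty}e^{\tau z}\tau^{-p}\,d\tau=E_p(-z)$. This equals
$\Gamma(1-p)(-z)^{p-1}$ plus an entire function \cite[\S8.19]{DLMF}. Hence the
functions \eqref{three} lie in $\cB_{n/2}$. Also $B=-P_eR_0V|_\cN$ lies in
$\cB_{n/2+1}$, and its coefficient $F_1(0)$ is $P_eV1VP_e$ times a dimensional
constant. It follows that $W\in\cB_{n/2}$, and that $I-B^{-1}\in\cB_{n/2+1}$
with the same $F_1(0)$ as $B$.

Apply Lemma~\ref{lem:asymp} with $m=2$ to \eqref{Lprime} and integrate from $t$
to $\infty$. For some matrix $A'$ on $\cN$ we obtain
$$
 L_t=C_nt^{2-\frac n2}P_eV1VP_e+t^{1-\frac n2}A'+O(t^{-\frac n2}).
$$
If $k=1$, this and the weighted bound of Section~\ref{sec:1} finish the proof.
If $k=0$, Lemma~\ref{lem:asymp} with $m=1$ gives
$\cE(t)=t^{1-n/2}A''+O(t^{-n/2})$ from $L^{1,2}$ to $L^{\infty,-2}$, with $A''$
of finite rank. By Section~\ref{sec:0}, the operators $t^{n/2-1}\cE(t)$ are
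uniformly bounded from $L^1$ to $L^\infty$, so their limit $A''$ is bounded
there too. Take $A_{-1}=A'P_e+A''$.
\end{proof}

\section{Spectral characterization}\label{sec:spec}

Recall that $G_0$ is convolution with $c_0|x|^{2-n}$. Splitting the integral at
$|x-y|=\la x\ra/2$ shows that
\begin{equation}\label{conv}
 \int_{\R^n}|x-y|^{2-n}\la y\ra^{-b}\,dy\les\la x\ra^{2-n}\qquad\text{if }b>n .
\end{equation}
The right side is in $L^2$ because $n\geq5$.

\begin{lemma}\label{lem:efn}
For $0\leq\sigma<\beta-n$, the operator $G_0V$ is compact on
$L^{\infty,-\sigma}$ and bounded from this space to $L^2$. The space $\cN$ is
finite dimensional and consists of bounded functions. Moreover
$V\psi\in L^{1,2}$ for $\psi\in\cN$, and $V\psi\in L^{1,4}$ for $\psi\in\cN_1$.
\end{lemma}

\begin{proof}
Let $u$ range over the unit ball of $L^{\infty,-\sigma}$. Then
$|G_0Vu|\les\la x\ra^{2-n}$ by \eqref{conv}. Also $|\nabla G_0Vu|\les1$, since
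$|x|^{1-n}\in L^1+L^\infty$. This gives the $L^2$ bound, and compactness follows
from the Arzel\`a--Ascoli theorem.

If $\psi\in\cN$, then $\psi=e^{-H}\psi$ is bounded by \eqref{heat}. The function
$\psi+G_0V\psi$ is harmonic and in $L^2$, so it vanishes. Thus $\cN$ lies in an
eigenspace of a compact operator, with eigenvalue $-1$, and
$|\psi|\les\la x\ra^{2-n}$. In particular $V\psi\in L^{1,2}$.

If $\psi\in\cN_1$, we may subtract $c_0|x|^{2-n}$ from the kernel in
$\psi=-G_0V\psi$. We have
$$
 \big||x-y|^{2-n}-|x|^{2-n}\big|\les\frac{|y|}{|x|}\big(|x-y|^{2-n}+|x|^{2-n}\big),
$$
by the mean value theorem if $|y|\leq|x|/2$ and trivially otherwise. Since
$|y||V\psi(y)|\les\la y\ra^{-\beta}$, \eqref{conv} gives
$|\psi|\les\la x\ra^{1-n}\leq\la x\ra^{-4}$. Hence $V\psi\in L^{1,4}$.
\end{proof}

\begin{lemma}\label{lem:inv}
For $0\leq\sigma<\beta-n$, the operator $I+QG_0V$ is invertible on
$L^{\infty,-\sigma}$.
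\end{lemma}

\begin{proof}
By Lemma~\ref{lem:efn}, $QG_0V=G_0V-P_eG_0V$ is compact, so it suffices to
prove injectivity. Suppose $u=-QG_0Vu$. Then $u\in L^2$, $P_eu=0$, and
$$
 u+G_0Vu=\psi,\qquad\text{where }\psi=P_eG_0Vu\in\cN.
$$
Applying $-\Delta$ shows that $u$ is in the domain of $H$, with $Hu=H_0\psi$.
Hence
$$
 \|\nabla\psi\|_2^2=\la Hu,\psi\ra=\la u,H\psi\ra=0.
$$
So $\psi=0$ and $Hu=0$, which gives $u=P_eu=0$.
\end{proof}

\section{Integral Estimates}\label{sec:ests}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
For $\Re a>0$,
$$
 e^{-a}=a\int_1^\infty e^{-sa}\,ds=a^2\int_1^\infty(s-1)e^{-sa}\,ds.
$$
Take $a=\tau|\xi|^2$ on the Fourier side, and use $H_0\psi=-V\psi$ and
$H_0\phi=-V\phi$. Fubini's theorem applies since $|a|=|\tau|\Re a$, and we get
\begin{align}
 e^{-\tau H_0}\psi&=-\tau\int_1^\infty e^{-s\tau H_0}V\psi\,ds
 \qquad\text{(weakly in $L^2$)},\label{once}\\
 \la e^{-\tau H_0}\psi,\phi\ra&=\tau^2\int_1^\infty(s-1)
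 \la e^{-s\tau H_0}V\psi,V\phi\ra\,ds.\label{twice}
\end{align}
Inserting \eqref{Gauss} in \eqref{once} and putting $s=1/u$ gives
\begin{equation}\label{K}
 e^{-\tau H_0}\psi=K*(V\psi),\qquad
 K(x)=-(4\pi)^{-\frac n2}\tau^{1-\frac n2}\,\Phi\Big(\frac{|x|^2}{4\tau}\Big),
\end{equation}
where $\Phi(w)=\int_0^1u^{\frac n2-2}e^{-uw}\,du$. Since $\frac n2-2>0$, the
trivial bound and one integration by parts show that
$|\Phi^{(j)}(w)|\leq\min(1,2/|w|)$ for $\Re w\geq0$ and all $j\geq0$. By the
chain rule,
$$
 |K|\les|\tau|^{1-\frac n2},\qquad
 |\nabla K(x)|\les|\tau|^{-\frac n2}\min(|x|,|\tau|^{\frac12}),\qquad
 |\nabla^2K|\les|\tau|^{-\frac n2}.
$$

If $\psi\in\cN_k$, then in $\int K(x-y)V\psi(y)\,dy$ we may subtract from
$K(x-y)$ its Taylor polynomial in $y$ of degree less than $k$. The remainder is
$O(|y|^k\|\nabla^kK\|_\infty)$. Since $V\psi\in L^{1,2}$, this proves (a). For
$k=1$ the remainder is also $O(|\tau|^{-n/2}|y|(|x|+|y|))$, which proves (b).

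For (c), let $k=1$ in the first case and $k=2$ in the second. With
$w=|x-y|^2/4s\tau$,
$$
 \la e^{-s\tau H_0}V\psi,V\phi\ra
 =(4\pi s\tau)^{-\frac n2}\iint e^{-w}\,V\psi(y)\,\overline{V\phi(x)}\,dx\,dy .
$$
The moment conditions allow us to replace $e^{-w}$ by $e^{-w}-1$ if $k=1$, and
by $e^{-w}-1+w$ if $k=2$. As $\Re w\geq0$, the replacement is at most $|w|^k$ in
modulus. By Lemma~\ref{lem:efn}, $V\psi,V\phi\in L^{1,2k}$, so the expression
is $O(|s\tau|^{-n/2-k})$. Then \eqref{twice} is $O(|\tau|^{2-n/2-k})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Wiener}]
A smooth function agrees near $0$ with the Fourier transform of a Schwartz
function. Products correspond to convolutions, and
$\la\cdot\ra^{-\alpha}*\la\cdot\ra^{-\alpha}\les\la\cdot\ra^{-\alpha}$. This
proves (a). It also proves (c), where the integral equals
$\int\widehat h(t+s)f(s)\,ds$.

For (b), write $F(0)^{-1}F=I-\widehat f$ near $0$, with
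$\|f(t)\|\les\la t\ra^{-\alpha}$ and $\int f=0$. Fix a Schwartz function $\eta$
with $\widehat\eta=1$ near $0$. Let $g=\eta_\epsilon*f$, where
$\eta_\epsilon(t)=\epsilon\eta(\epsilon t)$, so that $\widehat g=\widehat f$
near $0$. Because $\int f=0$,
$$
 \int\|g(t)\|\,dt\leq\int\|\eta(\cdot-\epsilon s)-\eta\|_1\,\|f(s)\|\,ds,
$$
which tends to $0$ with $\epsilon$. Fix $\epsilon$ so that it is at most
$\frac12$. We still have $\|g(t)\|\leq C\la t\ra^{-\alpha}$ for some $C$. If
$t_1+\dots+t_j=t$, then some $|t_i|\geq|t|/j$. Hence the $j$-fold convolution
satisfies
$$
 \|g^{*j}(t)\|\leq Cj^{1+\alpha}2^{1-j}\la t\ra^{-\alpha}.
$$
These bounds are summable, so
$F^{-1}=\big(I+\sum_{j\geq1}\widehat{g^{*j}}\big)F(0)^{-1}$ belongs to
$\cA_\alpha$.
\end{proof}

The last lemma is used only for Corollary~\ref{cor}.

\begin{lemma}\label{lem:asymp}
Let $n$ be odd, $m\in\{1,2\}$ and $F_0,F_1\in\cA_{n/2-1+m}$. Then for $t>1$
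$$
 \cI_t[F_0+\rho F_1]=\sum_{j=0}^{m-1}t^{1-\frac n2-j}D_j+O(t^{1-\frac n2-m}).
$$
The $D_j$ are bounded operators, and $D_0$ is a linear combination of $F_1(0)$
and $\overline{F_1(0)}$ with coefficients depending only on $n$.
\end{lemma}

\begin{proof}
By \eqref{It}, $F_0$ contributes only to the error. Write $F_1=\widehat f$ and
$r=\widehat{h\rho}$. It suffices to expand
$$
 \int e^{it\lambda}h\rho F_1\,d\lambda=\int r(t+s)f(s)\,ds
$$
as $t\to\pm\infty$, since conjugation then handles $\overline{\rho F_1}$.
We use Erd\'elyi's lemma \cite[\S2.8]{Erd}: for $a>-1$ and
$g\in C_c^\infty(\R)$,
$$
 \int_0^\infty e^{it\lambda}\lambda^ag(\lambda)\,d\lambda\sim
 \sum_{j\geq0}c^\pm_{a,j}\,g^{(j)}(0)\,|t|^{-a-1-j},\qquad t\to\pm\infty.
$$
Applied on each half-line, it shows that $r\in L^1$ and that, for
$|s|\leq|t|/2$,
$$
 r(t+s)=\sum_{j=0}^{m-1}q_j^\pm(s)|t|^{1-\frac n2-j}
 +O\big(\la s\ra^m|t|^{1-\frac n2-m}\big).
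$$
Here $q_j^\pm$ is a polynomial of degree at most $j$, and the constant
$q_0^\pm$ depends only on $n$ because $h(0)=1$. Integrate against $f(s)$, noting
that $\la s\ra^m\|f(s)\|$ is integrable and $\int f=F_1(0)$. On the region
$|s|>|t|/2$, both $r(t+s)f(s)$ and $q_j^\pm(s)|t|^{1-n/2-j}f(s)$ have integral
$O(|t|^{1-n/2-m})$. The expansion follows.
\end{proof}

\end{document}
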